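\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weaklystar}{\overset{*}{\rightharpoonup}}
\newcommand{\Ysoft}{Y_{\mathrm{soft}}}
\newcommand{\Ystiff}{Y_{\mathrm{stiff}}}
\newcommand{\Wsoft}{W_{\mathrm{soft}}}
\newcommand{\Wstiff}{W_{\mathrm{stiff}}}
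\newcommand{\Whom}{W_{\mathrm{hom}}}
\newcommand{\Wwr}{W_{\mathrm{wr}}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\title[Rigidity, bending and wrinkling of layered structures]{Rigidity, bending and wrinkling of layered structures and their homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elastic bodies made of alternating soft and stiff layers, with period $\eps$, energy densities of $p$-growth and stiffness contrast $\eps^{-\alpha}$. For $\alpha>p$, Christowiak and Kreisbeck showed that the layers move rigidly in the limit $\eps\to0$. They computed the homogenized energy when $p$ exceeds the dimension and the relaxed soft density is polyconvex, and asked whether polyconvexity can be dropped. We prove their formula without either assumption, and then go beyond the rigid regime. At the critical scaling $\alpha=p$, in every dimension, the attainable deformations are exactly the layerwise $W^{2,p}$-isometric immersions, and the $\Gamma$-limit contains an explicit bending energy. For $\alpha<p$ in the plane, and for $\alpha<1/2$ in higher dimensions, they are exactly the layerwise short maps, and the $\Gamma$-limit is an integral functional that does not depend on $\alpha$. In the plane this covers all scalings.
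\end{abstract}

\maketitle

\section{Introduction}

A Sobolev map on a connected domain whose gradient is a rotation almost everywhere is a rigid motion. The estimate of Friesecke, James and M\"uller~\cite{FJM02} shows that this fact is stable. Its constant degenerates on thin domains, and accordingly a thin plate stays flat, bends or crumples, depending on how its energy scales with its thickness~\cite{FJM06,CoM08}. This paper concerns the corresponding alternatives for a body that contains a large number of such plates, joined by a softer material.

We use the setting of Christowiak and Kreisbeck~\cite{ChK20}. Let $n\ge2$, $1<p<\infty$ and $\lambda\in(0,1)$, and put
\[
\Ysoft=\R^{n-1}\times\big((0,\lambda)+\Z\big),\qquad \Ystiff=\R^n\setminus\Ysoft .
\]
A body $\Omega\subset\R^n$ consists of the soft layers $\eps\Ysoft\cap\Omega$ and the stiff layers $\eps\Ystiff\cap\Omega$. The first question is which maps are weak $W^{1,p}$-limits of deformations $u_\eps$ with
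\begin{equation}\label{inclusion}
\int_{\eps\Ystiff\cap\Omega}\dist^p(\nabla u_\eps,SO(n))\dd x\le C\eps^\alpha .
\end{equation}
For $\alpha>p$ the answer is the asymptotic rigidity theorem \cite[Theorem~1.1]{ChK20}, which extends a planar result from~\cite{ChK17}: the limits are the maps $x\mapsto R(x_n)x+b(x_n)$ with rotations $R(x_n)$. Later work has treated layered composites in $BV$~\cite{DFK}, rigid fibers~\cite{EKR} and checkerboards~\cite{DEK}. For $\alpha\le p$ there are examples of non-rigid limits in \cite[Section~2]{ChK20}, but we know of no characterization.

To state ours, write $F=(F'|Fe_n)$ for $F\in\R^{n\times n}$ and $\nabla u=(\nabla'u|\partial_nu)$. Let
\[
\Acal=\{F\in\R^{n\times n}:(F')^TF'=\Ibb_{n-1}\},
\]
and for $F\in\Acal$ let $R_F$ be the unique rotation with $R_F'=F'$. If $\nabla u\in\Acal$ a.e., we set $R_u=R_{\nabla u}$. With $|\cdot|_\op$ the operator norm, the layerwise short, bent and rigid maps are
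\begin{align*}
\Scal(\Omega)&=\{u\in W^{1,p}(\Omega;\R^n):|\nabla'u|_\op\le1\text{ a.e.}\},\\
\Bcal(\Omega)&=\{u\in W^{1,p}(\Omega;\R^n):\nabla u\in\Acal\text{ a.e.},\ \nabla'R_u\in L^p(\Omega)\},\\
\Rcal(\Omega)&=\{u\in\Bcal(\Omega):\nabla'R_u=0\}.
\end{align*}
For $u\in\Bcal(\Omega)$, almost every slice $u(\cdot,x_n)$ is a $W^{2,p}$-isometric immersion, with normal $\nu_u=R_ue_n$ and second fundamental form $\II_u=(\nabla'u)^T\nabla'\nu_u$.

We call $\Omega$ \emph{strictly star-shaped} if there is $x_0$ such that $x_0+\theta(\overline\Omega-x_0)\subset\Omega$ for all $\theta\in(0,1)$. Every bounded convex domain has this property. A \emph{cylinder} is a set $O\times J$ with $O\subset\R^{n-1}$ and an interval $J$. As in~\cite{ChK20}, $\Omega$ is \emph{cross-section connected} if all the sets $\Omega\cap\{x_n=t\}$ are connected.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $1<p<\infty$ and $\alpha>0$.

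i) If $(u_\eps)_\eps$ satisfies~\eqref{inclusion} and $u_\eps\weakly u$ in $W^{1,p}(\Omega;\R^n)$, then
\begin{equation}\label{classes}
u\in\Rcal(\Omega)\ \text{ if }\alpha>p,\qquad u\in\Bcal(\Omega)\ \text{ if }\alpha=p,\qquad u\in\Scal(\Omega)\ \text{ if }\alpha<p.
\end{equation}

ii) Let $\Omega$ be strictly star-shaped, and if $n\ge3$ suppose that $\alpha\notin[\frac12,p)$. Then every $u$ as in~\eqref{classes} is the weak $W^{1,p}$-limit of a sequence satisfying~\eqref{inclusion}. For $\alpha=p$ this also holds on cylinders. For $\alpha>p$ it also holds on cross-section connected domains, and one can achieve $\nabla u_\eps\in SO(n)$ a.e.\ in $\eps\Ystiff\cap\Omega$.
\end{theorem}

For part $i)$ we approximate $\nabla u_\eps$ by a rotation on each cell of size $\eps$, as in~\cite{FJM02}. Rotations in different layers are compared after mollifying along the layers at an intermediate scale. For part $ii)$ with $\alpha\ge p$ we take one slice of $u$ per period and thicken it along its normal. The heights of the slices are chosen by averaging, so no density theorem for smooth isometries is needed.

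\begin{remark}
a) For $\alpha>p$ we recover \cite[Theorem~1.1]{ChK20}, see Lemma~\ref{lem:R}. The flatness of $\Omega$ assumed there, which excludes balls for instance, is not needed once the limit class is written as $\Rcal(\Omega)$.

b) For $n\ge3$ and $\frac12\le\alpha<p$ we prove only the necessary condition. If $n=3$ and $p=2$, a stiff layer is a plate with energy of order $\eps^\alpha$ per unit thickness. For a single plate, all short maps are attainable when $\alpha<\frac53$, by Conti and Maggi~\cite{CoM08}. To our knowledge, the range $\frac53<\alpha<2$ is open even in that case.
\end{remark}

The second question concerns the effective energy. The model case is
\[
E_\eps(u)=\eps^{-\alpha}\int_{\eps\Ystiff\cap\Omega}\dist^p(\nabla u,SO(n))\dd x+\int_{\eps\Ysoft\cap\Omega}\Wsoft(\nabla u)\dd x ,
\]
where $\Wsoft$ is continuous with standard $p$-growth and coercivity. Because the contrast diverges, the classical theorems of Braides~\cite{Bra85} and M\"uller~\cite{Mul87} do not apply. With $\Wsoft^\qc$ the quasiconvex envelope, let
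\[
\Whom(F)=\lambda\Wsoft^\qc\big(\tfrac1\lambda(F-(1-\lambda)R_F)\big),\qquad F\in\Acal.
\]
Theorem~\ref{thm:hom} shows that, in all cases covered by Theorem~\ref{thm:main}\,$ii)$, the $\Gamma$-limit of $(E_\eps)_\eps$ exists. It is finite exactly on the class in~\eqref{classes}, where it equals
\begin{equation}\label{limits}
\begin{cases}
\displaystyle\int_\Omega\Whom(\nabla u)\dd x&\text{if }\alpha>p,\\[3mm]
\displaystyle\int_\Omega\Whom(\nabla u)+\frac{(1-\lambda)^{p+1}}{2^p(p+1)}|\II_u|^p\dd x&\text{if }\alpha=p,\\[3mm]
\displaystyle\int_\Omega\Wwr(\nabla u)\dd x&\text{if }\alpha<p.
\end{cases}
\end{equation}
Here $\Wwr$, defined in~\eqref{Wwr}, is a quasiconvexification of $\Whom$ under the constraint $F\in\Acal$.

\begin{remark}
a) The first line of~\eqref{limits} was proved in \cite[Theorem~5.2]{ChK20} under the additional hypotheses that $p>n$, that $\Wsoft$ satisfies a local Lipschitz condition, and that $\Wsoft^\qc$ is polyconvex. The introduction of that paper asks whether, without polyconvexity, microstructure extending over several layers can lower the energy. The answer is no. Our result also includes quadratic energies in two and three dimensions, which $p>n$ rules out.

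b) In linear elasticity, bending terms were derived by Bellieud~\cite{Bel} for stratified media. For fiber-reinforced materials, second-gradient limits were obtained by Pideri and Seppecher~\cite{PiS97} and, in a nonlinear model, by El~Jarroudi~\cite{ElJ13}. The second and third lines of~\eqref{limits} appear to be new.
\end{remark}

We indicate the main points of the proof of~\eqref{limits}. The lower bound in~\cite{ChK20} uses the weak continuity of minors. Instead, we add to $u_\eps$ a function of $x_n$ that is constant on each soft layer. It is chosen so that the gradient on the stiff layers becomes the mean gradient of the soft ones. Ordinary lower semicontinuity then gives the sharp bound, without any cut-off (Lemma~\ref{lem:soft}). The bending term is obtained by adapting the method of~\cite{FJM02} to many layers and general $p$.

For $\alpha<p$ the layers are still almost rigid on cubes slightly larger than $\eps$, and the lower bound follows by applying Lemma~\ref{lem:soft} on that scale. The upper bound is more delicate, since the constraint $\nabla u\in\Acal$ has to be met at a prescribed rate. We first make an almost optimal sequence exactly short along the layers, while keeping $\partial_nu$ under control in $L^p$ (Lemma~\ref{lem:trunc}). Then we restore the missing length by wrinkles or folds.

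\medskip
\textbf{Structure of the article.} Section~\ref{sec:ex} contains the wrinkling and folding constructions. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}. Section~\ref{sec:hom} states and proves the homogenization theorem. The truncation lemma is in the appendix.

\medskip
\textbf{Notation.} The parameter $\eps$ runs through an arbitrary sequence tending to zero. We write $Y=(0,1)^n$, denote the Frobenius norm by $|\cdot|$, and identify $s\in\R^{n-1}$ with $(s,0)\in\R^n$. We abbreviate
\[
D_\eps(u)=\|\dist(\nabla u,SO(n))\|_{L^p(\eps\Ystiff\cap\Omega)},\qquad s_\eps(x)=\tfrac{x_n}\eps-\big\lfloor\tfrac{x_n}\eps\big\rfloor-\tfrac{1+\lambda}2 .
\]
Up to a null set, $\eps\Ystiff=\{|s_\eps|\le\frac{1-\lambda}2\}$. On $\Acal$, the vector $R_Fe_n$ is a polynomial in $F'$. We fix a Lipschitz map $\nu:\R^{n\times(n-1)}\to\R^n$ with $\nu(F')=R_Fe_n$ for $F\in\Acal$, taking $\nu(a)=(-a_2,a_1)$ if $n=2$, and set
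\[
F_\lambda=\big(F'\,\big|\,\tfrac1\lambda(Fe_n-(1-\lambda)\nu(F'))\big),\qquad F\in\R^{n\times n}.
\]
The map $F\mapsto F_\lambda$ is bi-Lipschitz. If $F=R+d\otimes e_n$ with $R\in SO(n)$, then $F_\lambda=R+\frac1\lambda d\otimes e_n$. Note that $\dist^2(F,\Acal)=\sum_j(\sigma_j-1)^2$, where the $\sigma_j$ are the singular values of $F'$. Constants $c,C>0$ may change from line to line.

\section{Wrinkling and folding below the critical scaling}\label{sec:ex}

In this section $\Omega$ is a bounded open set. We give two ways of making a layerwise short map isometric along the layers. Both change the gradient only slightly if the map is almost isometric to begin with. The first is one-dimensional convex integration~\cite{Gro86}; compare also the wrinkling example in \cite[Section~2]{ChK20}.

\begin{lemma}[Wrinkling]\label{lem:wrinkle}
Let $n=2$, and let $v$ be smooth near $\overline\Omega$ with $|\partial_1v|<1$ on $\overline\Omega$. Then there are maps $w_N$, smooth and with $|\partial_1w_N|=1$ near $\overline\Omega$, such that $w_N\to v$ uniformly on $\Omega$ and
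\[
\limsup_{N\to\infty}\int_\Omega|\nabla w_N-\nabla v|^p\dd x\le C(p)\int_\Omega\dist^{1/2}(\nabla v,\Acal)\dd x .
\]
\end{lemma}

\begin{proof}
Identify the target with $\mathbb C$. Multiplying $\partial_1v$ by a cut-off function gives $z\in C_c^\infty(\R^2;\mathbb C)$ with $|z|<1$ and $z=\partial_1v$ near $\overline\Omega$. Put
\[
q(x,t)=\frac{z(x)+e^{it}}{1+\overline{z(x)}e^{it}}-z(x),\qquad w_N(x)=v(x)+\int_0^{x_1}q(s,x_2,Ns)\dd s .
\]
The fraction has modulus one, so $|\partial_1w_N|=1$ near $\overline\Omega$. By the mean value property of holomorphic functions, $q(x,\cdot)$ has mean zero. Hence $P(x,t)=\int_0^tq(x,\tau)\dd\tau$ is smooth and periodic in $t$, and
\[
w_N(x)-v(x)=\frac1N\Big(P(x,Nx_1)-\int_0^{x_1}(\partial_{x_1}P)(s,x_2,Ns)\dd s\Big).
\]
Thus $w_N-v$ and $\partial_2(w_N-v)$ tend to zero uniformly on $\Omega$. Finally, $\partial_1(w_N-v)=q(x,Nx_1)$, where $|q|\le2$ and $|q(x,\cdot)|^2$ has mean $1-|z(x)|^2$. So the mean of $|q(x,\cdot)|^p$ is at most $2^p(1-|z(x)|)^{1/2}$, and periodic averaging gives the estimate.
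\end{proof}

The second construction is a simple origami, in the spirit of~\cite{CoM08}. It works in every dimension, but costs more energy.

\begin{lemma}[Folding]\label{lem:fold}
Let $v$ be continuous and piecewise affine on a finite triangulation of a neighborhood of $\overline\Omega$, with $|\nabla'v|_\op\le1$. Then there are $u_\eps\in W^{1,\infty}(\Omega;\R^n)$ such that $u_\eps\to v$ uniformly, $D_\eps(u_\eps)^p=O(\eps^{1/2})$ and
\[
\limsup_{\eps\to0}\int_{\eps\Ysoft\cap\Omega}|\nabla u_\eps-(\nabla v)_\lambda|^p\dd x\le C\int_\Omega\dist(\nabla v,\Acal)\dd x ,
\]
with $C$ independent of $v$.
\end{lemma}

\begin{proof}
It suffices to construct $u_\eps$ on one simplex $T$, with $u_\eps=v$ on $\partial T$. Let $\nabla v=F$ on $T$. Write $F'=\sum_{j=1}^{n-1}\sigma_jf_j\otimes g_j$ with orthonormal systems $(f_j)$ in $\R^n$ and $(g_j)$ in $\R^{n-1}$, and $\sigma_j\in[0,1]$. Let $h_j$ be a $1$-periodic sawtooth function whose slope is $1-\sigma_j$ on an interval of length $\frac{1+\sigma_j}2$ and $-1-\sigma_j$ on the rest of the period. With $a=\eps^{1/2}$, set
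\[
w(x)=v(x)+a\sum_{j}h_j(g_j\cdot x'/a)f_j .
\]
Then $\nabla'w=\sum_j\pm f_j\otimes g_j$ and $\partial_nw=Fe_n$, so $\nabla w\in\Acal$. In $T$, the gradient of $w$ jumps on $O(1/a)$ hyperplanes. Let $K$ be their union with $\partial T$, and put
\[
\chi_1=\min\{1,\dist(\cdot,\partial T)/a\},\qquad\chi_2=\min\{1,\dist(\cdot,K)/\eps\}.
\]
Let $h$ be a $1$-periodic function with slope $\frac{1-\lambda}\lambda$ on $(0,\lambda)$ and $-1$ on $(\lambda,1)$. Define
\[
u_\eps=v+\chi_1(w-v)+\eps\chi_2\,h(x_n/\eps)\big(Fe_n-\nu(\nabla'w)\big).
\]
These maps are continuous and uniformly Lipschitz. They equal $v$ on $\partial T$ and converge uniformly to $v$. Outside a set of measure $O(a+\eps/a)=O(\eps^{1/2})$ we have $\chi_1=\chi_2=1$. There, $\nabla u_\eps=R_w$ in the stiff layers and $\nabla u_\eps=(\nabla w)_\lambda$ in the soft ones. This gives the bound on $D_\eps(u_\eps)$. Moreover,
\[
|(\nabla w)_\lambda-F_\lambda|^p\le C\sum_j|\dot h_j(g_j\cdot x'/a)|\weaklystar C\sum_j(1-\sigma_j^2)\le C\dist(F,\Acal),
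\]
which gives the last assertion.
\end{proof}

\section{Proof of necessity in Theorem~\ref{thm:main}}\label{sec:nec}

Here, too, $\Omega$ may be any bounded open set. We use the following result from \cite[Theorem~3.1]{FJM02}; see~\cite{CoS06} for $p\ne2$.

\begin{theorem}[Geometric rigidity]\label{thm:FJM}
For every bounded Lipschitz domain $U\subset\R^n$ there is $C=C(U,p)$, invariant under translations and dilations of $U$, with the following property. For each $u\in W^{1,p}(U;\R^n)$ there is $R\in SO(n)$ with $\|\nabla u-R\|_{L^p(U)}\le C\|\dist(\nabla u,SO(n))\|_{L^p(U)}$.
\end{theorem}

The next estimates hold for a single deformation and serve in all three regimes. Let $\varphi_\ell$ be a standard mollifier of radius $\ell$ on $\R^{n-1}$, and let $*$ denote convolution in $x'$.

\begin{proposition}\label{prop:rot}
Let $u\in W^{1,p}(\Omega;\R^n)$ and $\eps>0$, and put $D=D_\eps(u)$ and $N=\|\partial_nu\|_{L^p(\Omega)}$. There is a map $R:\R^n\to SO(n)$, constant on each cell $\eps(z+Y)$ with $z\in\Z^n$, with the following property. If $U\subset\subset\Omega$, $\xi\in\R^n$ and $\eps+|\xi|\le\ell\le c(n)\dist(U,\partial\Omega)$, then
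\begin{align}
\|\nabla u-R\|_{L^p(\eps\Ystiff\cap U)}&\le CD,\label{rot1}\\
\|R(\cdot+\xi)-R\|_{L^p(U)}&\le C\big(1+\tfrac{|\xi|}\eps\big)D\qquad\text{if }\xi_n=0,\label{rot2}\\
\|R'-\nabla'(u*\varphi_\ell)\|_{L^p(U)}&\le C\big(\tfrac\ell\eps D+\tfrac\eps\ell N\big),\label{rot3}\\
\|R(\cdot+\xi)-R\|_{L^p(U)}&\le C\big(\tfrac\ell\eps D+\tfrac{\eps+|\xi|}\ell N\big),\label{rot4}
\end{align}
where $C=C(n,p,\lambda)$.
\end{proposition}

\begin{proof}
Each estimate uses the preceding ones on a neighborhood of $U$ whose width is a dimensional multiple of $\ell$. This is allowed if $c(n)$ is small.

\textit{Step 1: Estimates within a layer.} On a cell $P\subset\Omega$, let $R$ be the rotation $R_P$ given by Theorem~\ref{thm:FJM} on the stiff part of $P$. Elsewhere put $R=\Ibb$. Summation over the cells gives~\eqref{rot1}. If $\tilde P=P\pm\eps e_j$ with $j<n$, the stiff parts of $P$ and $\tilde P$ form a cuboid. Theorem~\ref{thm:FJM} on this cuboid yields
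\[
\eps^n|R_P-R_{\tilde P}|^p\le C\int_{\eps\Ystiff\cap(P\cup\tilde P)}\dist^p(\nabla u,SO(n))\dd x .
\]
Summing, we get~\eqref{rot2} for $\xi=te_j$ with $|t|\le\eps$. A general horizontal $\xi$ is a sum of at most $C(1+|\xi|/\eps)$ such vectors.

\textit{Step 2: Comparison of different layers.} Let $y(x)$ be the mean of $u(x',\cdot)$ over the stiff part of the period that contains $x_n$. The fundamental theorem of calculus gives $\|y-u\|_{L^p}\le\eps N$. Since $R$ is independent of $x_n$ within a period, \eqref{rot1} and Jensen's inequality give $\|\nabla'y-R'\|_{L^p}\le CD$. Now write
\[
R'-\nabla'(u*\varphi_\ell)=(R'-R'*\varphi_\ell)+(R'-\nabla'y)*\varphi_\ell+\nabla'\big((y-u)*\varphi_\ell\big).
\]
By~\eqref{rot2} and $\|\nabla'\varphi_\ell\|_{L^1}\le C/\ell$, the three terms are bounded in $L^p$ by $C\ell D/\eps$, $CD$ and $C\eps N/\ell$. This proves~\eqref{rot3}.

Since $\|\partial_n\nabla'(u*\varphi_\ell)\|_{L^p}\le CN/\ell$, estimate~\eqref{rot3} implies~\eqref{rot4} for vertical $\xi$, with $R'$ in place of $R$. The last column is the Lipschitz function $\nu(R')$ of the others. The horizontal part of $\xi$ is covered by~\eqref{rot2}.
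\end{proof}

Theorem~\ref{thm:main}\,$i)$ is contained in the next statement.

\begin{theorem}\label{thm:nec}
Let $u_\eps\weakly u$ in $W^{1,p}(\Omega;\R^n)$ and $D_\eps=D_\eps(u_\eps)$. Let $R_\eps$ be the field that Proposition~\ref{prop:rot} assigns to $u_\eps$.
\begin{itemize}
\item[i)] If $D_\eps\to0$, then $u\in\Scal(\Omega)$.
\item[ii)] If $D_\eps=O(\eps)$, then $u\in\Bcal(\Omega)$ and $\|\nabla'R_u\|_{L^p(\Omega)}\le C(n,p,\lambda)\liminf_{\eps\to0}D_\eps/\eps$. Moreover, for all $U\subset\subset\Omega$,
\begin{equation}\label{strong}
R_\eps\to R_u\text{ in }L^p(U)\qquad\text{and}\qquad\|\nabla u_\eps-R_u\|_{L^p(\eps\Ystiff\cap U)}\to0 .
\end{equation}
\item[iii)] If $D_\eps=o(\eps)$, then $u\in\Rcal(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\ell=\eps(D_\eps+\eps)^{-1/2}\le\eps^{1/2}$, the right-hand side of~\eqref{rot3} tends to zero. Hence $R_\eps'\weakly\nabla'u$ in $L^p(U)$ for all $U\subset\subset\Omega$. The unit ball of the operator norm is convex, so $i)$ follows.

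Let $D_\eps=O(\eps)$. Taking $\ell=(\eps+|\xi|)^{1/2}$ in~\eqref{rot4}, we find for small $\eps$ and $\xi$ that
\[
\|R_\eps(\cdot+\xi)-R_\eps\|_{L^p(U)}\le C(\eps+|\xi|)^{1/2}.
\]
Any finitely many members of the sequence are equicontinuous under translations. Thus $(R_\eps)_\eps$ is relatively compact in $L^p_{\rm loc}(\Omega)$, by the Fr\'echet--Kolmogorov theorem. Each limit point takes values in $SO(n)$ and has $\nabla'u$ as its first $n-1$ columns. So $\nabla u\in\Acal$ a.e., and the limit is $R_u$. With~\eqref{rot1} we obtain~\eqref{strong}. Passing to the limit in~\eqref{rot2} gives
\[
\|R_u(\cdot+\xi)-R_u\|_{L^p(U)}\le C|\xi|\liminf_{\eps\to0}D_\eps/\eps
\]
for small horizontal $\xi$. As $p>1$ and $C$ is independent of $U$, this proves $ii)$, and $iii)$ follows.
\end{proof}

The next lemma identifies $\Rcal(\Omega)$ with the class found in \cite[Theorem~3.1]{ChK20}.

\begin{lemma}\label{lem:R}
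A map $u\in W^{1,p}(\Omega;\R^n)$ lies in $\Rcal(\Omega)$ if and only if on every open cuboid $O\times J\subset\Omega$ it has the form $u(x)=\Sigma(x_n)x+b(x_n)$ with $\Sigma\in W^{1,p}(J;SO(n))$ and $b\in W^{1,p}(J;\R^n)$.
\end{lemma}

\begin{proof}
If $u\in\Rcal(\Omega)$, then $R_u(x)=\Sigma(x_n)$ on $O\times J$. For $\phi\in C_c^\infty(O)$ with integral one and $j<n$, we have $\Sigma(t)e_j=-\int_Ou(x',t)\partial_j\phi(x')\dd x'$. So these columns lie in $W^{1,p}(J)$, and hence so does the last one. The function $b=u-\Sigma(x_n)x$ lies in $W^{1,p}$ and satisfies $\nabla'b=0$. The converse is immediate.
\end{proof}

\section{Proof of sufficiency in Theorem~\ref{thm:main}}\label{sec:suff}

The following construction uses the Kirchhoff ansatz on each stiff layer. For smooth maps that bend in one direction, such a construction is given in \cite[Lemma~2.1]{ChK20}. Here we assume no regularity beyond $u\in\Bcal$.

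\begin{proposition}\label{prop:slices}
Let $\Omega$ and $\tilde\Omega$ be bounded open sets with $\Omega+[-\delta,\delta]e_n\subset\tilde\Omega$ for some $\delta>0$. Let $u\in\Bcal(\tilde\Omega)$ and $g\in C_c^\infty(\R^n;\R^n)$. Then there are $u_\eps\in W^{1,p}(\Omega;\R^n)$ such that $u_\eps\to u$ in $L^p(\Omega)$ and
\begin{gather}
\|\nabla u_\eps-(\nabla u)_\lambda\|_{L^p(\eps\Ysoft\cap\Omega)}\to0,\label{slice1}\\
\nabla u_\eps=\tilde R_\eps(\Ibb+\eps s_\eps H_\eps)\quad\text{a.e.\ in }\eps\Ystiff\cap\Omega.\label{slice2}
\end{gather}
Here $\tilde R_\eps$ takes values in $SO(n)$, and $H_\eps\to H:=R_u^T(\nabla'\nu_u|g)$ in $L^p(\Omega)$. If $u\in\Rcal(\tilde\Omega)$ and $g=0$, then $H_\eps=0$.
\end{proposition}

\begin{proof}
Let $2\eps<\delta$, and take a representative of $u$ that is locally absolutely continuous on almost every vertical line.

\textit{Step 1: Choice of the slices.} For $\tau\in(0,1)$ and $k\in\Z$ put $t_k=\eps(k+\tau)$, and write $i=i(x)=\lfloor x_n/\eps\rfloor$. Let $f=(u,R_u,\nabla'\nu_u)$, extended by zero outside $\tilde\Omega$. By Fubini's theorem,
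\[
\int_0^1\!\!\int_\Omega\sum_{k\in\{i-1,i\}}|f(x',t_k)-f(x)|^p\dd x\dd\tau\le\frac1\eps\int_{-2\eps}^{2\eps}\|f(\cdot+te_n)-f\|_{L^p(\R^n)}^p\dd t\to0 .
\]
For almost every $\tau$, all the slices $y_k=u(\cdot,t_k)$ and $\nu_k=\nu_u(\cdot,t_k)$ are $W^{1,p}$-functions whose gradients are the slices of $\nabla'u$ and $\nabla'\nu_u$, and $R_k=(\nabla'y_k|\nu_k)\in SO(n)$ a.e. We can therefore choose such $\tau=\tau_\eps$ with
\begin{equation}\label{samples}
(y_k,R_k,\nabla'\nu_k)\to(u,R_u,\nabla'\nu_u)\quad\text{in $L^p(\Omega)$, both for $k=i(x)$ and for $k=i(x)-1$.}
\end{equation}
The quotient $(y_i-y_{i-1})/\eps$ is the mean of $\partial_nu(x',\cdot)$ over $(t_{i-1},t_i)$. Jensen's inequality and the continuity of translations give
\begin{equation}\label{quotient}
(y_i-y_{i-1})/\eps\to\partial_nu\quad\text{in }L^p(\Omega).
\end{equation}

\textit{Step 2: Construction.} Let $m_k=\eps(k+\frac{1+\lambda}2)$. For $x\in\Omega$ with $|x_n-t_k|<\delta$ define
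\[
P_k(x)=y_k(x')+(x_n-m_k)\nu_k(x')+\tfrac12(x_n-m_k)^2g(x),
\]
so that
\begin{equation}\label{gradP}
\nabla P_k=R_k+(x_n-m_k)(\nabla'\nu_k|g)+\tfrac12(x_n-m_k)^2\nabla g .
\end{equation}
For $\eps i\le x_n<\eps(i+1)$ we set
\[
u_\eps=(1-\vartheta)P_{i-1}+\vartheta P_i,\qquad\vartheta=\min\Big\{1,\frac{x_n-\eps i}{\lambda\eps}\Big\}.
\]
This combines the $P_k$ by a Lipschitz partition of unity in $x_n$. Hence $u_\eps\in W^{1,p}(\Omega;\R^n)$, and $u_\eps\to u$ in $L^p$ by~\eqref{samples}.

In the stiff layers $u_\eps=P_i$ and $x_n-m_i=\eps s_\eps$. So \eqref{slice2} holds with $\tilde R_\eps=R_i$ and $H_\eps=R_i^T\big((\nabla'\nu_i|g)+\frac12\eps s_\eps\nabla g\big)$, which has the stated properties. In the soft layers,
\[
\nabla u_\eps=(1-\vartheta)\nabla P_{i-1}+\vartheta\nabla P_i+\frac{P_i-P_{i-1}}{\lambda\eps}\otimes e_n .
\]
By \eqref{samples}--\eqref{gradP}, both $\nabla P_{i-1}$ and $\nabla P_i$ converge to $R_u$ in $L^p(\Omega)$, and
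\[
\frac{P_i-P_{i-1}}\eps=\frac{y_i-y_{i-1}}\eps+s_\eps(\nu_i-\nu_{i-1})-\nu_{i-1}+O(\eps)\to\partial_nu-\nu_u .
\]
Since $(\nabla u)_\lambda=R_u+\frac1\lambda(\partial_nu-\nu_u)\otimes e_n$, this proves~\eqref{slice1}.
\end{proof}

The assumptions on the domain serve to create the room required in Proposition~\ref{prop:slices}.

\begin{lemma}\label{lem:room}
Let $\Omega$ be a bounded Lipschitz domain that is strictly star-shaped or a cylinder, and let $u\in\Bcal(\Omega)$. Then there are $\delta_j>0$, bounded open sets $\Omega_j\supset\Omega+[-\delta_j,\delta_j]e_n$ and $u_j\in\Bcal(\Omega_j)$ such that $u_j\to u$ in $W^{1,p}(\Omega)$ and $\nabla'R_{u_j}\to\nabla'R_u$ in $L^p(\Omega)$. If $u\in\Rcal(\Omega)$, one can take $u_j\in\Rcal(\Omega_j)$, and in this case $\Omega$ may also be any bounded cross-section connected Lipschitz domain.
\end{lemma}

\begin{proof}
Let $\theta_j\uparrow1$. After a translation, $x_0=0$ in the star-shaped case, and $\Omega=O\times(-a,a)$ in the case of a cylinder. We take $u_j(x)=\theta_j^{-1}u(\theta_jx)$ and $u_j(x)=u(x',\theta_jx_n)$, respectively. These operations preserve both classes, and dilations are continuous in $L^p$.

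Now let $\Omega$ be cross-section connected, with projection $(a_1,a_2)$ onto the $x_n$-axis, and let $u\in\Rcal(\Omega)$. The continuous functions from Lemma~\ref{lem:R} are locally constant, hence constant, on each cross-section. Thus $u(x)=\Sigma(x_n)x+b(x_n)$ on $\Omega$, with $\Sigma,b\in W^{1,p}_{\rm loc}(a_1,a_2)$. Let $\pi_j$ be the projection of $\R$ onto $[a_1+\frac1j,a_2-\frac1j]$, and set $u_j(x)=\Sigma(\pi_j(x_n))x+b(\pi_j(x_n))$ on a large cube. We have $u_j=u$ where $\pi_j(x_n)=x_n$, and $\nabla u_j\in SO(n)$ elsewhere. So $\nabla u_j\to\nabla u$ in $L^p(\Omega)$, and Poincar\'e's inequality finishes the proof.
\end{proof}

Below the critical scaling we consider numbers $\kappa_\eps\to\infty$ such that
\begin{equation}\label{sub}
\kappa_\eps\eps^p\to0\quad\text{if }n=2,\qquad\qquad\kappa_\eps\eps^{1/2}\to0\quad\text{if }n\ge3 .
\end{equation}

\begin{proposition}\label{prop:short}
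Assume~\eqref{sub}. Let $\Omega$ be bounded and open, and let $v$ be smooth near $\overline\Omega$ with $|\nabla'v|_\op<1$ on $\overline\Omega$. Then there are $u_\eps\in W^{1,p}(\Omega;\R^n)$ with $u_\eps\to v$ in $L^p(\Omega)$, $\kappa_\eps D_\eps(u_\eps)^p\to0$ and
\[
\limsup_{\eps\to0}\int_{\eps\Ysoft\cap\Omega}|\nabla u_\eps-(\nabla v)_\lambda|^p\dd x\le C\int_\Omega\dist^{1/2}(\nabla v,\Acal)\dd x ,
\]
where $C$ is independent of $v$.
\end{proposition}

\begin{proof}
If $n=2$, apply Proposition~\ref{prop:slices} with $g=0$ to each $w_N$ from Lemma~\ref{lem:wrinkle}. For fixed $N$ this gives $D_\eps(u_\eps)=O(\eps)$. Since $F\mapsto F_\lambda$ is Lipschitz, a diagonal sequence has the required properties.

If $n\ge3$, the piecewise affine interpolants of $v$ on fine regular triangulations converge to $v$ in $W^{1,\infty}$ near $\overline\Omega$, so they are eventually layerwise short. Apply Lemma~\ref{lem:fold} to them and take a diagonal sequence, noting that $\dist(\nabla v,\Acal)\le\sqrt{n-1}$.
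\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,ii)]
Let $\alpha\ge p$. Apply Proposition~\ref{prop:slices} with $g=0$ to the maps $u_j$ of Lemma~\ref{lem:room}. The resulting maps $u_{j,\eps}$ satisfy $\limsup_{\eps}D_\eps(u_{j,\eps})/\eps\le\|\nabla'\nu_{u_j}\|_{L^p(\Omega)}\le C$, and $D_\eps(u_{j,\eps})=0$ if $u\in\Rcal(\Omega)$.

Let $\alpha<p$, and assume that $x_0=0$. Mollifying $u(\theta_j\,\cdot)$, where $\theta_j\uparrow1$, gives maps $u_j\to u$ in $W^{1,p}(\Omega)$ to which Proposition~\ref{prop:short} applies with $\kappa_\eps=\eps^{-\alpha}$. It yields $u_{j,\eps}$ with $D_\eps(u_{j,\eps})^p=o(\eps^\alpha)$.

In both cases $u_{j,\eps}\to u_j$ in $L^p$, and $\limsup_\eps\|\nabla u_{j,\eps}\|_{L^p(\Omega)}$ is bounded uniformly in $j$. A diagonal sequence converges weakly to $u$ and satisfies~\eqref{inclusion}.
\end{proof}

\section{Homogenization in the three scaling regimes}\label{sec:hom}

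Let $\Omega$ be a bounded Lipschitz domain, and let $\kappa_\eps\to\infty$ with $\kappa_\eps\eps^p\to\beta\in[0,\infty]$. For $u\in W^{1,p}(\Omega;\R^n)$ define
\[
E_\eps(u)=\kappa_\eps\int_{\eps\Ystiff\cap\Omega}\Wstiff(\nabla u)\dd x+\int_{\eps\Ysoft\cap\Omega}\Wsoft(\nabla u)\dd x ,
\]
and set $E_\eps=\infty$ elsewhere in $L^p(\Omega;\R^n)$. The densities $\Wsoft,\Wstiff:\R^{n\times n}\to[0,\infty)$ are continuous and satisfy the following conditions.
\begin{itemize}
\item[(A1)] $c|F|^p-C\le\Wsoft(F)\le C(1+|F|^p)$.
\item[(A2)] $\Wstiff(F)\ge c\dist^p(F,SO(n))$, and $\Wstiff=0$ on $SO(n)$.
\item[(A3)] If $\beta<\infty$, then $\Wstiff(F)\le C\dist^p(F,SO(n))$.
\item[(A4)] If $0<\beta<\infty$, then $\Wstiff(RF)=\Wstiff(F)$ for $R\in SO(n)$, and $\Wstiff(\Ibb+G)=Q(G)+o(|G|^p)$ as $G\to0$. Here $Q$ is convex and $Q(tG)=|t|^pQ(G)$ for $t\in\R$.
\end{itemize}
For $p=2$, the expansion in (A4) holds whenever $\Wstiff$ is $C^2$ near $\Ibb$.

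We now define the limit densities. Under (A2)--(A4) we have $c|\sym G|^p\le Q(G)\le C|\sym G|^p$. Being convex and zero on the skew matrices, $Q$ depends only on $\sym G$. For $A\in\R^{(n-1)\times(n-1)}$ let
\[
\overline Q(A)=\min_{a\in\R^n}Q\big(\diag(A,0)+a\otimes e_n\big),\qquad m=\int_{-(1-\lambda)/2}^{(1-\lambda)/2}|s|^p\dd s=\frac{(1-\lambda)^{p+1}}{2^p(p+1)} .
\]
Minimizers satisfy $|a|\le C|A|$. The function $\overline Q$ is convex, even and $p$-homogeneous, and $Q(G)\ge\overline Q(\widehat G)$, where $\widehat G$ is the upper left $(n-1)\times(n-1)$ block of $G$. For $F\in\R^{n\times n}$ and $k\in\mathbb N$ we put
\begin{equation}\label{Wwr}
\Whom(F)=\lambda\Wsoft^\qc(F_\lambda),\qquad V_k=\Whom+k\dist^p(\cdot,\Acal),\qquad\Wwr=\sup_kV_k^\qc .
\end{equation}

\begin{theorem}\label{thm:hom}
Let $n\ge2$ and $1<p<\infty$, and assume (A1)--(A4). In each of the following cases, $(E_\eps)_\eps$ $\Gamma$-converges in $L^p(\Omega;\R^n)$ to the functional $E$ given below, extended by $\infty$.
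\begin{itemize}
\item[i)] If $\beta=\infty$, and $\Omega$ is strictly star-shaped or cross-section connected,
\[
E(u)=\int_\Omega\Whom(\nabla u)\dd x,\qquad u\in\Rcal(\Omega).
\]
\item[ii)] If $0<\beta<\infty$, and $\Omega$ is strictly star-shaped or a cylinder,
\[
E(u)=\int_\Omega\Whom(\nabla u)+\beta m\,\overline Q(\II_u)\dd x,\qquad u\in\Bcal(\Omega).
\]
\item[iii)] If $\beta=0$, $\Omega$ is strictly star-shaped, and $\kappa_\eps\eps^{1/2}\to0$ in case $n\ge3$,
\[
E(u)=\int_\Omega\Wwr(\nabla u)\dd x,\qquad u\in\Scal(\Omega).
\]
\end{itemize}
Moreover, sequences with bounded energy and bounded mean values are bounded in $W^{1,p}(\Omega;\R^n)$, and hence relatively compact in $L^p(\Omega;\R^n)$.
\end{theorem}

\begin{remark}
a) If $\Wstiff=\dist^p(\cdot,SO(n))$, then $Q(G)=|\sym G|^p$. Since $\II_u$ is symmetric, $\overline Q(\II_u)=|\II_u|^p$, and we obtain~\eqref{limits}.

b) Compactness and the three lower bounds hold on every bounded Lipschitz domain, and without the extra condition on $\kappa_\eps$ in $iii)$. The vanishing of $\Wstiff$ on $SO(n)$ is not listed in~\cite{ChK20}, but the upper bound there uses it too.

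c) If $|F'|_\op>1$, then $\Wwr(F)=\infty$, because $V_k$ dominates the convex function $k(|F'|_\op-1)_+^p$. If $|F'|_\op\le1$, split the singular values of $F'$ one after the other into $\pm1$. Rank-one convexity of $V_k^\qc$ then gives $\Wwr(F)\le C(1+|F|^p)$. Applying $iii)$ to affine maps shows that $\Wwr$ does not depend on the choice of the extension $\nu$.
\end{remark}

\begin{example}
Let $n=p=2$ and $\Wsoft(F)=|F|^2$. Then $\Whom(F)=P(F)+c_\lambda(|Fe_1|^2-1)$, where $c_\lambda=\lambda+(1-\lambda)^2/\lambda$ and
\[
P(F)=c_\lambda+\tfrac1\lambda\big(|Fe_2|^2-2(1-\lambda)\det F\big).
\]
The function $P$ is polyconvex and $V_k\ge P-c_\lambda^2/k$, so $\Wwr\ge P$. Also, $P$ is affine in $Fe_1$ and equals $V_k$ when $|Fe_1|=1$. By rank-one convexity, $\Wwr(F)=P(F)$ whenever $|Fe_1|\le1$.
\end{example}

The proof uses four standard facts. Let $f$ be continuous with $0\le f\le C(1+|\cdot|^p)$, and let $U$ be bounded and open.
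\begin{itemize}
\item[(F1)] The envelope $f^\qc$ is rank-one convex and satisfies $|f^\qc(F)-f^\qc(G)|\le C(1+|F|+|G|)^{p-1}|F-G|$. The functional $\int_Uf^\qc(\nabla v)\dd x$ is sequentially weakly lower semicontinuous on $W^{1,p}$. See \cite{AcF84,Dac08}.
\item[(F2)] For $v\in W^{1,p}(U;\R^n)$ there are $v_j\in v+W^{1,p}_0(U;\R^n)$ with $v_j\to v$ in $L^p$ and $\int_Uf(\nabla v_j)\dd x\to\int_Uf^\qc(\nabla v)\dd x$. See \cite[Theorem~9.1]{Dac08}.
\item[(F3)] If $v_j\weakly v$ in $W^{1,p}(U;\R^n)$ and $(\nabla v_j)_j$ generates the Young measure $(\mu_x)_x$, then $\langle\mu_x,f\rangle\ge f^\qc(\nabla v(x))$ for a.e.\ $x$. See \cite{KiP94}.
\item[(F4)] If $U$ is Lipschitz and $(v_j)_j$ is bounded in $W^{1,p}(U;\R^n)$, then along a subsequence there are $\tilde v_j$, bounded in $W^{1,p}$, such that $(|\nabla\tilde v_j|^p)_j$ is equi-integrable and $|\{v_j\ne\tilde v_j\text{ or }\nabla v_j\ne\nabla\tilde v_j\}|\to0$. See \cite[Lemma~1.2]{FMP98}.
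\end{itemize}

From now on $W=\Wsoft^\qc$. The functions $W$, $\Whom$ and $V_k$ satisfy bounds as in (A1). The next lemma takes the place of the polyconvexity argument in~\cite{ChK20}.

\begin{lemma}\label{lem:soft}
Let $U$ be bounded and open, and let $S_j=\R^{n-1}\times I_j$ with $\one_{I_j}\weaklystar1-\lambda$ in $L^\infty(\R)$. Suppose that $v_j\weakly v$ in $W^{1,p}(U;\R^n)$ and that $\|\nabla v_j-R\|_{L^p(U\cap S_j)}\to0$ for a measurable map $R:U\to SO(n)$. Then $\nabla'v=R'$ and
\[
\liminf_{j\to\infty}\int_{U\setminus S_j}\Wsoft(\nabla v_j)\dd x\ge\int_U\Whom(\nabla v)\dd x .
\]
\end{lemma}

\begin{proof}
We have $\one_{S_j}\nabla'v_j=\nabla'(\one_{S_j}v_j)$. In the sense of distributions, the left side tends to $(1-\lambda)R'$. The right side tends to $(1-\lambda)\nabla'v$, because $v_j\to v$ in $L^p_{\rm loc}$. Hence $\nabla v=R+d\otimes e_n$ with $d\in L^p(U;\R^n)$.

Pass to a subsequence that realizes the lower limit and along which the measures $\one_{U\setminus S_j}W(\nabla v_j)\dd x$ converge weakly$^*$ on $U$ to some $\mu$. The lower limit is at least $\mu(U)$. For $a\in\R^n$ consider
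\[
w_j(x)=v_j(x)+a\int_0^{x_n}\one_{I_j}(t)\dd t .
\]
Then $\nabla w_j=\nabla v_j$ outside $S_j$, $\nabla w_j=\nabla v_j+a\otimes e_n$ in $S_j$, and $w_j\weakly v+(1-\lambda)x_na$. Let $B\subset\subset U$ be a ball. The Lipschitz estimate in (F1) gives
\[
\int_{B\cap S_j}W(\nabla w_j)\dd x\to(1-\lambda)\int_BW(R+a\otimes e_n)\dd x .
\]
Lower semicontinuity of $\int_BW(\nabla w_j)\dd x$ therefore yields
\[
\mu(\overline B)\ge\int_BW\big(R+(d+(1-\lambda)a)\otimes e_n\big)-(1-\lambda)W(R+a\otimes e_n)\dd x .
\]
By differentiation, at almost every $x$ the Lebesgue density of $\mu$ dominates this integrand for all $a\in\mathbb Q^n$. By continuity, it does so for all $a\in\R^n$. For $a=d(x)/\lambda$, both arguments of $W$ equal $(\nabla v(x))_\lambda$. So the density is at least $\lambda W((\nabla v)_\lambda)=\Whom(\nabla v)$.
\end{proof}

For $\beta=0$ we need a uniform version on the unit cube.

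\begin{lemma}\label{lem:cell}
For all $k\in\mathbb N$ and $M,\eta>0$ there is $\delta>0$ with the following property. Let $S=\sigma\Ystiff+te_n$ with $0<\sigma\le\delta$ and $t\in\R$. If $v\in W^{1,p}(Y;\R^n)$ and $R\in SO(n)$ satisfy $\int_Y|\nabla v|^p\dd x\le M$ and $\int_{Y\cap S}|\nabla v-R|^p\dd x\le\delta$, then
\[
\int_{Y\setminus S}\Wsoft(\nabla v)\dd x\ge V_k\Big(\int_Y\nabla v\dd x\Big)-\eta .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $S_j,v_j,R_j$ for $\delta=1/j$. After subtracting constants and passing to a subsequence, $v_j\weakly v$ in $W^{1,p}$ and $R_j\to R$. Lemma~\ref{lem:soft} applies and gives $\nabla v=R+d\otimes e_n$. The function $a\mapsto\Whom(R+a\otimes e_n)=\lambda W(R+\frac1\lambda a\otimes e_n)$ is convex, since $W$ is rank-one convex. With $F=\int_Y\nabla v\dd x\in\Acal$, Lemma~\ref{lem:soft} and Jensen's inequality give
\[
\liminf_{j\to\infty}\int_{Y\setminus S_j}\Wsoft(\nabla v_j)\dd x\ge\Whom(F)=V_k(F)=\lim_{j\to\infty}V_k\Big(\int_Y\nabla v_j\dd x\Big),
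\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom} (Part I): Compactness]
If $E_\eps(u_\eps)\le C$, then (A1) and (A2) give $\|\nabla u_\eps\|_{L^p(\Omega)}\le C$ and
\begin{equation}\label{Dbound}
D_\eps(u_\eps)^p\le C/\kappa_\eps .
\end{equation}
The claim follows from Poincar\'e's inequality and Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom} (Part II): The case $\beta>0$]
\textit{Step 1: Lower bound on the soft layers.} Let $u_\eps\to u$ in $L^p$. Passing to a subsequence, we may assume that $E_\eps(u_\eps)$ has a finite limit, so that $u_\eps\weakly u$ in $W^{1,p}$. By~\eqref{Dbound} and Theorem~\ref{thm:nec} we have $u\in\Bcal(\Omega)$, and $u\in\Rcal(\Omega)$ if $\beta=\infty$. By~\eqref{strong}, Lemma~\ref{lem:soft} applies on each $U\subset\subset\Omega$. Exhausting $\Omega$, we get
\begin{equation}\label{lbsoft}
\liminf_{\eps\to0}\int_{\eps\Ysoft\cap\Omega}\Wsoft(\nabla u_\eps)\dd x\ge\int_\Omega\Whom(\nabla u)\dd x .
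\end{equation}
This is the lower bound in $i)$.

\textit{Step 2: Lower bound on the stiff layers.} Let $\beta<\infty$ and $U\subset\subset\Omega$, and let $R_\eps$ be as in Theorem~\ref{thm:nec}. By~\eqref{rot1}, the strains
\[
G_\eps=\one_{\eps\Ystiff}\,\eps^{-1}(R_\eps^T\nabla u_\eps-\Ibb)
\]
are bounded in $L^p(U)$. Put $\zeta(s)=|s|^{p-1}\operatorname{sign}s$. We claim that
\begin{equation}\label{moment}
\zeta(s_\eps)\widehat G_\eps\weakly m\,\II_u\quad\text{in }L^p(U).
\end{equation}
The primitive $Z(s)=\frac1p\big(|s|^p-(\frac{1-\lambda}2)^p\big)$ of $\zeta$ vanishes at $\pm\frac{1-\lambda}2$, and its integral between these points is $-m$. Let $j<n$, $\psi\in C_c^\infty(U;\R^n)$ and $\psi_\eps(x)=\psi(x',\eps\lfloor x_n/\eps\rfloor)$. Within a period, $R_\eps$ and $\psi_\eps$ do not depend on $x_n$, and $\zeta$ is odd. Using this, and integrating by parts in $x_j$ and then in $x_n$, we find
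\begin{align*}
\int_U\zeta(s_\eps)R_\eps G_\eps e_j\cdot\psi_\eps\dd x&=\int_{\eps\Ystiff\cap U}\frac{\zeta(s_\eps)}\eps\,\partial_ju_\eps\cdot\psi_\eps\dd x\\
&=\int_{\eps\Ystiff\cap U}Z(s_\eps)\,\partial_nu_\eps\cdot\partial_j\psi_\eps\dd x\to-m\int_U\nu_u\cdot\partial_j\psi\dd x .
\end{align*}
The convergence follows from~\eqref{strong}. Thus $\zeta(s_\eps)R_\eps G_\eps e_j\weakly m\,\partial_j\nu_u$. Since $R_\eps\to R_u$ boundedly in measure, we may multiply by $R_\eps^T$, and~\eqref{moment} follows.

Let $\tilde G_\eps=G_\eps\one_{\{|G_\eps|\le\eps^{-1/2}\}}$, and let $A_\eps$ be its upper left block. The indicator function tends to one in measure, so \eqref{moment} also holds with $A_\eps$ in place of $\widehat G_\eps$. By (A4),
\[
\eps^{-p}\int_{\eps\Ystiff\cap U}\Wstiff(\nabla u_\eps)\dd x\ge\int_UQ(\tilde G_\eps)\dd x-o(1)\ge\int_{\eps\Ystiff\cap U}\overline Q(A_\eps)\dd x-o(1).
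\]
Choose a measurable subgradient $\Lambda(x)\in\partial\overline Q(\II_u(x))$. By homogeneity, $|\Lambda|\le C|\II_u|^{p-1}\in L^{p/(p-1)}$. For $s\ne0$ and any $A$,
\[
\overline Q(A)=|s|^p\,\overline Q(A/s)\ge|s|^p\,\overline Q(\II_u)+\Lambda:\big(\zeta(s)A-|s|^p\II_u\big).
\]
We insert $A=A_\eps$ and $s=s_\eps$ and integrate over $\eps\Ystiff\cap U$. By~\eqref{moment} and $\one_{\eps\Ystiff}|s_\eps|^p\weaklystar m$, the term with $\Lambda$ vanishes in the limit. Exhausting $\Omega$, we obtain
\[
\liminf_{\eps\to0}\kappa_\eps\int_{\eps\Ystiff\cap\Omega}\Wstiff(\nabla u_\eps)\dd x\ge\beta m\int_\Omega\overline Q(\II_u)\dd x .
\]
Together with~\eqref{lbsoft}, this is the lower bound in $ii)$.

\textit{Step 3: Upper bound.} Let $E''$ be the $\Gamma$-upper limit of $(E_\eps)_\eps$. It is lower semicontinuous on $L^p$. For fixed $\eps$ we may apply (F2) on the open set $\eps\Ysoft\cap\Omega$, which leaves the stiff layers unchanged. Hence, for any value of $\beta$ and any $u_\eps\in W^{1,p}(\Omega;\R^n)$ with $u_\eps\to u$ in $L^p$,
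\begin{equation}\label{relaxed}
E''(u)\le\limsup_{\eps\to0}\Big(\kappa_\eps\int_{\eps\Ystiff\cap\Omega}\Wstiff(\nabla u_\eps)\dd x+\int_{\eps\Ysoft\cap\Omega}W(\nabla u_\eps)\dd x\Big).
\end{equation}

The functional $E$ is continuous along the approximations of Lemma~\ref{lem:room}. So it suffices to prove $E''(u)\le E(u)$ for $u$ as in Proposition~\ref{prop:slices}. We insert the sequence constructed there into~\eqref{relaxed}. By~\eqref{slice1} and (F1), the second integral tends to $\int_\Omega\Whom(\nabla u)\dd x$. In case $i)$ we take $g=0$, and the first integral is zero.

In case $ii)$, (A4) shows that $\eps^{-p}\Wstiff(\Ibb+\eps s_\eps H_\eps)-|s_\eps|^pQ(H)\to0$ in measure. By (A3) this difference is bounded by $C(|H_\eps|^p+|H|^p)$, so it tends to zero in $L^1(\Omega)$. With~\eqref{slice2} we get
\[
E''(u)\le\int_\Omega\Whom(\nabla u)+\beta m\,Q\big(\diag(\II_u,0)+R_u^Tg\otimes e_n\big)\dd x ,
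\]
where we used $\nu_u\cdot\partial_j\nu_u=0$ to compute $H$. By density, this holds for all $g\in L^p(\Omega;\R^n)$. It remains to take $g=R_ua$, where $a(x)$ is a measurable choice of minimizer in the definition of $\overline Q(\II_u(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom} (Part III): The case $\beta=0$]
\textit{Step 4: Lower bound.} As before, let $u_\eps\weakly u$ in $W^{1,p}$ with $\lim_\eps E_\eps(u_\eps)<\infty$. Then $D_\eps=D_\eps(u_\eps)\to0$ and $u\in\Scal(\Omega)$. Let $R_\eps$ be as in Theorem~\ref{thm:nec}, fix $U\subset\subset\Omega$, and put
\[
L_\eps=(D_\eps+\eps)^{-1/4}\to\infty,\qquad r_\eps=\eps L_\eps\to0 .
\]
Estimate~\eqref{rot4} with $\ell=\eps L_\eps^2$ gives
\begin{equation}\label{meso}
\sup_{\xi\in r_\eps Y}\|R_\eps(\cdot+\xi)-R_\eps\|_{L^p(U)}\le C(L_\eps^2D_\eps+L_\eps^{-1})\to0 .
\end{equation}
For $x\in U$ define
\begin{gather*}
\bar u_\eps(x)=\fint_{x+r_\eps Y}u_\eps\dd y,\qquad a_\eps(x)=\fint_{x+r_\eps Y}|\nabla u_\eps|^p\dd y,\\
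b_\eps(x)=\fint_{x+r_\eps Y}\one_{\eps\Ystiff}(y)\,|\nabla u_\eps(y)-R_\eps(x)|^p\dd y .
\end{gather*}
Then $\bar u_\eps\weakly u$ in $W^{1,p}(U)$ and $\int_Ua_\eps\dd x\le C$. By~\eqref{rot1} and~\eqref{meso}, $\int_Ub_\eps\dd x\to0$. We may assume that $(\nabla\bar u_\eps)_\eps$ generates a Young measure $(\mu_x)_x$.

Given $k$, $M$ and $\eta$, take $\delta$ from Lemma~\ref{lem:cell} and let $U_\eps=\{x\in U:a_\eps(x)\le M,\ b_\eps(x)\le\delta\}$. Then $\limsup_\eps|U\setminus U_\eps|\le C/M$. For $x\in U_\eps$ and small $\eps$, the lemma applies to $v(y)=r_\eps^{-1}u_\eps(x+r_\eps y)$, with $\sigma=1/L_\eps$ and $R=R_\eps(x)$. Using Fubini's theorem, we get for every $T>0$
\begin{align*}
E_\eps(u_\eps)&\ge\int_{U_\eps}\fint_{x+r_\eps Y}\one_{\eps\Ysoft}\Wsoft(\nabla u_\eps)\dd y\dd x\\
&\ge\int_U\min\{V_k(\nabla\bar u_\eps),T\}\dd x-T|U\setminus U_\eps|-\eta|U| .
\end{align*}
We let $\eps\to0$, then $M\to\infty$ and $\eta\to0$, and then $T\to\infty$. By (F3),
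\[
\lim_{\eps\to0}E_\eps(u_\eps)\ge\int_U\langle\mu_x,V_k\rangle\dd x\ge\int_UV_k^\qc(\nabla u)\dd x .
\]
Monotone convergence in $k$ and $U$ gives the lower bound.

\textit{Step 5: Upper bound.} Let $u\in\Scal(\Omega)$. To simplify notation, let $x_0=0$. For $\theta\in(0,1)$, the map $u^\theta(x)=\theta^{-1}u(\theta x)$ is defined on $\Omega'=\theta^{-1}\Omega\supset\supset\Omega$. We have $\int_{\Omega'}\Wwr(\nabla u^\theta)\dd x=\theta^{-n}E(u)<\infty$, and $u^\theta\to u$ in $L^p(\Omega)$ as $\theta\to1$. So it suffices to show that $E''(u^\theta)\le\theta^{-n}E(u)$.

By (F2), applied to $V_k$, there are $u_k\to u^\theta$ in $L^p(\Omega')$ with
\[
\int_{\Omega'}\Whom(\nabla u_k)+k\dist^p(\nabla u_k,\Acal)\dd x\le\theta^{-n}E(u)+\tfrac1k .
\]
This sequence is bounded in $W^{1,p}$. By (F4) we may replace a subsequence by maps $v_k\weakly u^\theta$ in $W^{1,p}(\Omega')$ such that $(|\nabla v_k|^p)_k$ is equi-integrable. Since $\nabla v_k=\nabla u_k$ outside sets of vanishing measure,
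\[
\limsup_{k\to\infty}\int_{\Omega'}\Whom(\nabla v_k)\dd x\le\theta^{-n}E(u),\qquad\int_{\Omega'}\dist(\nabla v_k,\Acal)\dd x\to0 .
\]
Lemma~\ref{lem:trunc} now provides maps $z_k$, smooth near $\overline\Omega$ and with $|\nabla'z_k|_\op<1$ on $\overline\Omega$, such that $\|z_k-v_k\|_{W^{1,p}(\Omega)}\to0$. The last display remains true for $z_k$ on $\Omega$.

Apply Proposition~\ref{prop:short} to $z_k$ and insert the resulting sequence into~\eqref{relaxed}. By (A3), the stiff energy tends to zero. Put $\omega_k=\big(\int_\Omega\dist^{1/2}(\nabla z_k,\Acal)\dd x\big)^{1/p}$, so that $\omega_k\to0$. Then (F1) and H\"older's inequality give
\[
E''(z_k)\le\int_\Omega\Whom(\nabla z_k)\dd x+C\big(1+\|\nabla z_k\|_{L^p(\Omega)}+\omega_k\big)^{p-1}\omega_k .
\]
Since $z_k\to u^\theta$ in $L^p(\Omega)$ and $E''$ is lower semicontinuous, $E''(u^\theta)\le\theta^{-n}E(u)$.
\end{proof}

\appendix
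\section{Truncation along the layers}

M\"uller~\cite{Mul99}, sharpening a result of Zhang, showed that gradients which approach a compact convex set in $L^1$ can be modified on a small set so that they approach it uniformly; see also~\cite{Gal}. We need such a statement for the unbounded set $\{|F'|_\op\le1\}$, together with $L^p$-control of the unconstrained derivative. As in~\cite{Mul99}, we mollify with a variable radius. Here the mollification acts only in $x'$, and the radius is given by an explicit envelope.

\begin{lemma}\label{lem:trunc}
Let $\Omega\subset\subset\Omega'\subset\R^n$ be bounded open sets. Let $(v_k)_k$ be bounded in $W^{1,p}(\Omega';\R^n)$, with $(|\nabla v_k|^p)_k$ equi-integrable and $(|\nabla'v_k|_\op-1)_+\to0$ in $L^1(\Omega')$. Then there are maps $z_k$, smooth near $\overline\Omega$, with $|\nabla'z_k|_\op<1$ on $\overline\Omega$ and $\|z_k-v_k\|_{W^{1,p}(\Omega)}\to0$.
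\end{lemma}

\begin{proof}
By density we may assume that $v_k\in C^\infty(\Omega')$. We write $v=v_k$ and $f=(|\nabla'v|_\op-1)_+$. Let $B_r$ be the ball of radius $r$ about the origin of $\R^{n-1}$. Let $M'$ be the Hardy--Littlewood maximal operator in the variables $x'$, acting on functions extended by zero outside $\Omega'$. By Fubini's theorem, it is of weak type $(1,1)$ and bounded on $L^p(\R^n)$.

Fix $\gamma\in(0,1)$, open sets $\Omega\subset\subset U\subset\subset U_1\subset\subset\Omega'$, and $r_0>0$ with $2r_0/\gamma<\dist(U,\partial U_1)$ and $2r_0<\dist(U_1,\partial\Omega')$. For $\dist(x,U_1)\le r_0$ and $0\le r\le r_0$ set
\[
\Phi(x,r)=\int_{B_1}v(x+rs)\varphi_1(s)\dd s,\qquad g(x,r)=\max\{|\nabla'\Phi(x,r)|_\op,\,|\partial_r\Phi(x,r)|\}.
\]
Differentiating under the integral, and for the second estimate also integrating by parts in $s$, we obtain for $r>0$
\begin{gather}
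g(x,r)\le\int_{B_1}|\nabla'v(x+rs)|_\op\,\varphi_1(s)\dd s\le1+C\fint_{B_r}f(x+s)\dd s,\label{g1}\\
|\partial_n\nabla'\Phi(x,r)|+|\partial_n\partial_r\Phi(x,r)|\le\frac Cr\fint_{B_r}|\partial_nv(x+s)|\dd s.\label{g2}
\end{gather}

\textit{Step 1: Large radii.} Let $x\in U_1$, $r\in[r_0/2,r_0]$ and $0<t<\tau\le r_0$. By~\eqref{g2} and H\"older's inequality, $g(x,r)\le g(x+te_n,r)+C(r_0)\tau^{1-1/p}$, uniformly in $k$. Averaging over $t$ and using~\eqref{g1}, we get
\[
g(x,r)\le1+C(r_0)\big(\tau^{-1}\|f\|_{L^1(\Omega')}+\tau^{1-1/p}\big).
\]
Choosing first $\tau$ small, we see that for all large $k$,
\begin{equation}\label{large}
g\le1+\gamma\quad\text{on }U_1\times[r_0/2,r_0].
\end{equation}

\textit{Step 2: The radius function.} Let $\eta:\R\to[0,2]$ equal $0$ on $(-\infty,1+\gamma]$ and $2$ on $[1+2\gamma,\infty)$, and be affine in between. For $x\in U$ define
\[
\rho(x)=\max\big\{r\,\eta(g(x+s,r))-\gamma|s|\ :\ 0\le r\le r_0,\ s\in\overline B_{2r_0/\gamma}\big\}.
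\]
This function is nonnegative and, since $v$ is smooth, locally Lipschitz. By~\eqref{large}, $\rho\le r_0$. We claim that
\begin{equation}\label{goodradius}
g(x,\rho(x))\le1+2\gamma\quad\text{for all }x\in U.
\end{equation}
If $\rho(x)>0$ and this failed, the pair $(r,s)=(\rho(x),0)$ would give $\rho(x)\ge2\rho(x)$. If $\rho(x)=0$, then $g(x,r)\le1+\gamma$ for all $r\in(0,r_0]$, and by continuity also for $r=0$.

Let $x$ be a point of differentiability of $\rho$. If $\rho(x)=0$, then $\nabla\rho(x)=0$. Suppose that $\rho(x)>0$, and let $(r,s)$ be a maximizer. Then $r>0$, $|s|<2r/\gamma$ and $g(x+s,r)>1+\gamma$. In particular $s+B_r\subset B_{3r/\gamma}$, so \eqref{g1} gives $M'f(x)\ge c_\gamma>0$. The weak type estimate implies
\begin{equation}\label{smallset}
|\{\rho>0\}|\le C_\gamma\|f\|_{L^1(\Omega')}\to0\quad\text{as }k\to\infty.
\end{equation}
For small $h\in\R^{n-1}$, the pair $(r,s-h)$ is admissible at $x+h$, so $\rho(x+h)\ge\rho(x)-\gamma|h|$. For small $t$ of either sign, using the pair $(r,s)$ at $x+te_n$ gives
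\[
\rho(x+te_n)\ge\rho(x)-\tfrac{2r}\gamma\,|g(x+s+te_n,r)-g(x+s,r)| .
\]
The factor $r$ cancels the factor $1/r$ in~\eqref{g2}. We conclude that
\begin{equation}\label{gradrho}
|\nabla'\rho|\le\gamma\quad\text{and}\quad|\partial_n\rho|\le C_\gamma M'(|\partial_nv|)\qquad\text{a.e.\ in }U.
\end{equation}

\textit{Step 3: The truncation.} The map $\tilde v(x)=\Phi(x,\rho(x))$ is locally Lipschitz on $U$, with $\nabla\tilde v=\nabla_x\Phi+\partial_r\Phi\otimes\nabla\rho$. By~\eqref{goodradius} and~\eqref{gradrho},
\[
|\nabla'\tilde v|_\op\le(1+2\gamma)(1+\gamma)\le1+5\gamma,\qquad|\tilde v-v|+|\nabla\tilde v-\nabla v|\le C_\gamma M'(|\nabla v|)\one_{\{\rho>0\}}
\]
almost everywhere in $U$. For every $T>0$ we have $M'(|\nabla v|)\le T+M'(|\nabla v|\one_{\{|\nabla v|>T\}})$, and therefore
\[
\|\tilde v-v\|_{W^{1,p}(U)}^p\le C_\gamma\Big(T^p|\{\rho>0\}|+\int_{\{|\nabla v|>T\}}|\nabla v|^p\dd x\Big).
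\]
By~\eqref{smallset} and equi-integrability, the left side tends to zero as $k\to\infty$.

A sufficiently fine mollification $z_k^\gamma$ of $\tilde v/(1+6\gamma)$ in all variables is smooth near $\overline\Omega$ and satisfies $|\nabla'z_k^\gamma|_\op<1$ there. Moreover, $\limsup_k\|z_k^\gamma-v_k\|_{W^{1,p}(\Omega)}\le6\gamma\sup_k\|v_k\|_{W^{1,p}(\Omega')}$. A diagonal argument with $\gamma\to0$ completes the proof.
\end{proof}

\end{document}
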